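\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Liouville tori of periodic conservative peakons for the
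modified CH equation and a sharp collision criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Szmigielski proved that the conservative peakons of the modified
Camassa--Holm (FORQ) equation on the line are Liouville integrable. We prove
Liouville integrability on a circle of any length, for any number of peakons
with nonzero masses, and recover their theorem when the length tends to
infinity. For positive masses we determine all level sets of the integrals,
regular or singular. Modulo translations they are tori, and we linearize the
flow on them explicitly. We then compute the exact range, on each torus, of the
distance between any two neighbouring peakons, in terms of elliptic integrals
over the spectral gaps. This gives a necessary and sufficient condition for a
torus to be free of collisions. The same condition decides, for almost all
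initial data, whether the peakons ever collide.
\end{abstract}

\section{Introduction}

The modified Camassa--Holm equation (mCH)
\begin{equation}\label{eq:mCH}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},
\end{equation}
is a cubic relative of the Camassa--Holm equation (CH) \cite{CH}, due to Fokas
\cite{Fokas}, Fuchssteiner \cite{Fuchssteiner}, Olver and Rosenau \cite{OR} and
Qiao \cite{Qiao}. For a sum of peakons, $u=\sum_j m_je^{-\abs{x-x_j}}$, the
product $u_x^2m$ needs a definition. One choice leads to the weak peakons of
\cite{GLOQ}, whose Hamiltonian structure is studied in \cite{AK}. Another,
compatible with the Lax pair, leads to the \emph{conservative} peakons of Chang
and Szmigielski \cite{CS16,CS18}, which preserve the $H^1$ norm.

In \cite{CS17} Chang and Szmigielski showed that finitely many conservative
peakons on the line form a Liouville integrable system, and in \cite{CS19} they
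extended this to the two-component equation. Their proof evaluates Poisson
brackets at $t=\pm\infty$, where the peakons separate into pairs. It uses global
solutions, for which \cite{CS18} supplies sufficient conditions. Some condition
is needed, since even peakons of the same sign can collide. Gao \cite{Gao}
continues solutions on the line past collisions by letting the peakons stick
together.

{\bf We prove that conservative peakons are Liouville integrable on every
circle, with the line as a limiting case. For positive masses we describe all
the invariant tori and determine exactly which of them are free of collisions.}

Let us explain what has to change on a circle. The peakons never separate, so
the argument of \cite{CS17} is unavailable. The Poisson bracket of \cite{CS17}
also fails to generate the motion from the energy, and we repair it by making
the period a coordinate of phase space. In return, the level sets become compact
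modulo translations, and one can ask how close two peakons come on a given level
set. To illustrate the answer, let the number of peakons per period be odd. The
periodic spectral problem then has a gap $G_0$ at the origin and further gaps
$G_1,\dots,G_r$. Theorem \ref{thm:range} shows that the minimum $\ell_{\min}$ of
$x_{j+1}-x_j$ over the torus satisfies
\begin{equation}\label{eq:intro}
\int_0^{\ell_{\min}}\frac{\dd s}{\sqrt{m_j^2+m_{j+1}^2+2m_jm_{j+1}\cosh s}}
=\abs{G_0}_j-\sum_{k=1}^r\abs{G_k}_j,
\end{equation}
where the gaps are measured with the holomorphic differential of the curve
$y^2=(1+m_j^2\lambda^2)(1+m_{j+1}^2\lambda^2)$.

For CH, periodic peakons were integrated by Beals, Sattinger and Szmigielski
\cite{BSS} and by Eckhardt and Kostenko \cite{EK}. We know of no earlier
treatment of the periodic conservative $n$-peakon problem for \eqref{eq:mCH}.
Our description of the tori follows the classical scheme for the periodic KdV
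and Toda equations \cite{DMN,FM,vM}, and uses the inverse spectral theorem of
\cite{CS18}. The closest precedents of \eqref{eq:intro} are the amplitude bounds
for smooth finite-gap solutions of the NLS and mKdV equations due to Bertola and
Tovbis \cite{BT} and Wright \cite{Wright}, which are linear in the branch
points. Like Wright, we exploit a factorization of the spectral polynomial at
critical points. Here it is combined with a nonlinear trace formula, which comes
from Abel's theorem on the elliptic curve above.

\section{Periodic conservative peakons}

Fix $n\ge2$ and nonzero real masses $m_1,\dots,m_n$, and put
\[
K=\lfloor n/2\rfloor,\qquad r=\lfloor (n-1)/2\rfloor .
\]
Given $x_1,\dots,x_n$ and $L>0$, we extend the indices to $\Z$ by $m_{j+n}=m_j$
and $x_{j+n}=x_j+L$. We write
\[
\ell_j=x_{j+1}-x_j,\qquad h_j=m_je^{x_j},\qquad g_j=m_je^{-x_j},
\]
so that $L=\ell_1+\dots+\ell_n$. When all $\ell_j>0$, the periodic peakon Ansatz is
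\begin{equation}\label{eq:ansatz}
u=\sum_{j\in\Z}m_je^{-\abs{x-x_j}},\qquad m=2\sum_{j\in\Z}m_j\delta_{x_j}.
\end{equation}
On $(x_j,x_{j+1})$ we have $u=e^{-x}\sum_{i\le j}h_i+e^{x}\sum_{k>j}g_k$, so
$u^2-u_x^2$ equals a constant $Q_j$ there. The conservative rule of \cite{CS16}
multiplies $\delta_{x_j}$ by the mean of the two one-sided limits. Thus
\eqref{eq:mCH} says that the masses are constant and that
\begin{equation}\label{eq:ode}
\dot x_j=\tfrac12(Q_{j-1}+Q_j),\qquad \dot L=0,\qquad
Q_j=4\sum_{i\le j<k}h_ig_k .
\end{equation}
These series converge whenever $L>0$, however the $x_j$ are ordered.

\begin{definition}
Let $\cM=\{(x_1,\dots,x_n,L)\in\R^{n+1}:L>0\}$, with the constant Poisson
structure $\pi$ given by
\begin{equation}\label{eq:bracket}
\{x_i,x_k\}=\sgn(i-k),\qquad \{L,x_i\}=2,\qquad 1\le i,k\le n .
\end{equation}
Let $\cM_+\subset\cM$ be the open set where all $\ell_j>0$. The quotient of
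$\cM$ by translations is the space of spacings
$\cL=\{(\ell_1,\dots,\ell_n):\sum\ell_j>0\}$. We put
$C=\sum_{j=1}^n(-1)^j\ell_j$ if $n$ is even, and $C=0$ if $n$ is odd.
\end{definition}

We study \eqref{eq:ode} on all of $\cM$. A trajectory represents a solution of
\eqref{eq:mCH} as long as it stays in $\cM_+$, and a \emph{collision} occurs
when some $\ell_j$ vanishes.

\begin{theorem}\label{thm:ham}
The system \eqref{eq:ode} is Hamiltonian on $(\cM,\pi)$, with Hamiltonian
\[
\cH=\sum_{j=1}^nm_j^2+2\sum_{i=1}^n\sum_{k>i}h_ig_k .
\]
On $\cM_+$ one has $\cH=\frac12\int_0^L(u^2+u_x^2)\,\dd x$.
\end{theorem}

\begin{proof}
For $j<n$, \eqref{eq:bracket} gives $\{x_i,\ell_j\}=-\delta_{ij}-\delta_{i,j+1}$.
For $\ell_n=x_1+L-x_n$ it gives
$\{x_i,\ell_n\}=(1-\delta_{i1})-2+(1-\delta_{in})=-\delta_{in}-\delta_{i1}$.
Hence, for any function $\varphi$ of the spacings and with indices modulo $n$,
\begin{equation}\label{eq:xphi}
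\{x_j,\varphi\}=-\frac{\partial\varphi}{\partial\ell_{j-1}}
-\frac{\partial\varphi}{\partial\ell_j},\qquad \{L,\varphi\}=0 .
\end{equation}
The double sum in $\cH$ contains one term
$h_ig_k=m_im_ke^{-\ell_i-\dots-\ell_{k-1}}$ from each class of pairs $i<k$ modulo
shifts by $n$. The variable $\ell_j$ occurs in its exponent once for each member
of the class with $i\le j<k$. Therefore $\partial\cH/\partial\ell_j=-Q_j/2$, and
\eqref{eq:xphi} yields \eqref{eq:ode}. On $\cM_+$, integration by parts over a
period gives $\int(u^2+u_x^2)\,\dd x=2\sum_{j=1}^nm_ju(x_j)=2\cH$.
\end{proof}

\begin{remark}
The first part of \eqref{eq:bracket} is the bracket of \cite{CS17}. Without the
second part, every velocity would be off by $Q_n$. On $\cL$, \eqref{eq:bracket}
induces the usual quadratic bracket of the periodic Volterra lattice in the
variables $e^{\ell_j}$.
\end{remark}

\begin{lemma}\label{lem:rank}
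We have $\rank\pi=2\lfloor (n+1)/2\rfloor$, and $C$ is a Casimir.
\end{lemma}

\begin{proof}
In the coordinates $(x_1,\dots,x_n,L/2)$ the matrix of $\pi$ is $(\sgn(i-k))$, of
size $n+1$. Subtracting consecutive rows shows that a null vector is a multiple
of $(1,-1,1,\dots)$. That vector is null exactly when the size is odd. The second
claim follows from \eqref{eq:xphi}.
\end{proof}

\section{A foliation by invariant tori}

\subsection{Liouville integrability}

Let $z=\lambda^2$ and $D(x)=\diag(e^{-x/2},e^{x/2})$. Up to a diagonal
conjugation, the transition matrices of \cite{CS18} are
\[
T_j=\begin{pmatrix}1&\lambda h_j\\-\lambda g_j&1\end{pmatrix}
=D(-x_j)S_{m_j}D(x_j),\qquad
S_a=\begin{pmatrix}1&\lambda a\\-\lambda a&1\end{pmatrix}.
\]
We define monodromy matrices, and polynomials
$\Delta,\alpha_j,\beta_j,\gamma_j$ in $z$, by
\[
M_j=D(L)T_{j+n}\cdots T_{j+1}
=\begin{pmatrix}\frac12\Delta-\alpha_j&\lambda\beta_j\\
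-\lambda\gamma_j&\frac12\Delta+\alpha_j\end{pmatrix}.
\]
Since $T_{j+n}=D(-L)T_jD(L)$, we have
\begin{equation}\label{eq:intertwine}
M_jT_j=T_jM_{j-1},\qquad M_{j+n}=D(-L)M_jD(L).
\end{equation}
In particular the trace $\Delta$ does not depend on $j$. We omit the subscript on
$M_j,\alpha_j,\beta_j,\gamma_j$ when $j=0$, and set
\begin{equation}\label{eq:R}
\Pi=\det M=\prod_{j=1}^n(1+m_j^2z),\qquad
R=\Delta^2-4\Pi=4\alpha^2-4z\beta\gamma .
\end{equation}
Expanding the product gives $\Delta(z)=\sum_{k=0}^KH_k(-z)^k$, where
$H_0=2\cosh(L/2)$ and
\begin{equation}\label{eq:Hk}
H_k=\sum_{1\le i_1<j_1<\dots<i_k<j_k\le n}
\Big(e^{L/2}\prod_{p=1}^kh_{i_p}g_{j_p}+e^{-L/2}\prod_{p=1}^kg_{i_p}h_{j_p}\Big).
\end{equation}
For even $n$ this gives $H_K=2m_1\cdots m_n\cosh(C/2)$. Summing the geometric
series in $\cH$, we find
\begin{equation}\label{eq:HH1}
\cH=\coth(L/2)\sum_{j=1}^nm_j^2+\frac{H_1}{\sinh(L/2)} .
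\end{equation}

\begin{lemma}\label{lem:lax}
Let $w$ be a second spectral parameter and put
\[
V_j=\frac1{z-w}\begin{pmatrix}-z\alpha_j(w)&\lambda w\beta_j(w)\\
-\lambda w\gamma_j(w)&z\alpha_j(w)\end{pmatrix}.
\]
Then $\{M(\lambda),\Delta(w)\}=[V_0,M(\lambda)]$.
\end{lemma}

\begin{proof}
The matrix $M_j$ is conjugate, by a diagonal matrix, to the product
$D(\ell_{j+n})S_{m_{j+n}}\cdots D(\ell_{j+1})S_{m_{j+1}}$. So $\Delta$ depends
only on the spacings, and $\partial\Delta/\partial\ell_j=\alpha_j$. By
\eqref{eq:xphi},
\begin{equation}\label{eq:xDelta}
\{x_j,\Delta\}=-s_j,\qquad s_j:=\alpha_j+\alpha_{j-1}.
\end{equation}
The four entries of $M_jT_j=T_jM_{j-1}$, at the parameter $w$, read
\begin{gather*}
\beta_j-\beta_{j-1}=h_js_j,\qquad \gamma_j-\gamma_{j-1}=-g_js_j,\\
\alpha_j-\alpha_{j-1}=w(h_j\gamma_{j-1}-g_j\beta_j)=w(h_j\gamma_j-g_j\beta_{j-1}).
\end{gather*}
By the second line, the diagonal of $V_jT_j-T_jV_{j-1}$ vanishes. By the first
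line, its $(1,2)$ and $(2,1)$ entries are $-\lambda h_js_j(w)$ and
$-\lambda g_js_j(w)$. Thus $\{T_j,\Delta(w)\}=V_jT_j-T_jV_{j-1}$. The Leibniz sum
for $\{M,\Delta(w)\}$ now telescopes, and the claim follows from
$\{L,\Delta\}=0$ and $D(L)V_n=V_0D(L)$.
\end{proof}

\begin{theorem}\label{thm:liouville}
For all nonzero real masses, the system \eqref{eq:ode} is Liouville integrable on
$(\cM,\pi)$ and on $(\cM_+,\pi)$, with integrals $L,H_1,\dots,H_K$.
\end{theorem}

\begin{proof}
Taking the trace in Lemma \ref{lem:lax} gives $\{\Delta(z),\Delta(w)\}=0$. So the
listed functions commute with each other, and by \eqref{eq:HH1} with $\cH$. Their
number is the required one, since $\frac12\rank\pi+(K+1)=n+1=\dim\cM$.

It remains to prove independence. As $L\to\infty$ with $x_1,\dots,x_n$ fixed,
$e^{-L/2}H_k$ converges, together with its $x$-derivatives, to
$H_k^\infty=\sum\prod_ph_{i_p}g_{j_p}$. This is a polynomial in
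$e^{-\ell_1},\dots,e^{-\ell_{n-1}}$. When the variables with even index are set
to zero, it becomes the $k$th elementary symmetric function of the $K$ quantities
$m_{2p-1}m_{2p}e^{-\ell_{2p-1}}$. Hence the Jacobian of
$H_1^\infty,\dots,H_K^\infty$ with respect to $\ell_1,\ell_3,\dots,\ell_{2K-1}$
is not identically zero. It follows that
$\dd L\wedge\dd H_1\wedge\dots\wedge\dd H_K\neq0$ at some point with $L$ large.
By analyticity, this holds on a dense open subset of $\cM$ of full measure.
\end{proof}

\begin{remark}[The line]\label{rem:line}
On translation invariant functions the second part of \eqref{eq:bracket} does not
contribute. Letting $L\to\infty$, we obtain that the $H_k^\infty$ commute for the
bracket $\sgn(i-k)$ on $\R^n$, and we have just seen that they are independent.
These are the integrals of \cite{CS17}. For odd $n$ one adds the Casimir
$\sum_j(-1)^{j+1}x_j$, which is independent of them because it is not translation
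invariant. So Theorem \ref{thm:liouville} contains the main theorem of
\cite{CS17} as a limit.
\end{remark}

\subsection{The level sets}

\emph{From now on all masses are positive.} Write the second column of
$T_n\cdots T_1$ as $(\lambda q(z),p(z))^T$. Then $\deg q=r$, $\deg p=K$ and
$p(0)=1$. We use the following result, in which the $x_j$ need not be ordered.

\begin{theorem}[{\cite[Theorem 3.1 and Section 4.1]{CS18}}]\label{thm:CS}
The map $(x_1,\dots,x_n)\mapsto W=q/p$ is a bijection from $\R^n$ onto the set of
functions
\[
W(z)=b_\infty+\sum_{k=1}^K\frac{b_k}{\zeta_k-z},\qquad
0<\zeta_1<\dots<\zeta_K,\quad b_k>0,
\]
with $b_\infty>0$ for odd $n$ and $b_\infty=0$ for even $n$. The numbers
$h_n,\dots,h_1$ are recovered by a rational recursion, which starts with
$h_n=W(-m_n^{-2})$.
\end{theorem}

The zeros $\mu_1<\dots<\mu_r$ of $q$ therefore interlace those of $p$, with
$\zeta_1<\mu_1$. Since $\beta=e^{-L/2}q$, the vector $(0,1)^T$ is an eigenvector
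of $M$ at $z=\mu_k$, with eigenvalue $\rho_k=e^{L/2}p(\mu_k)$. We have
\begin{equation}\label{eq:murho}
0<\mu_1<\dots<\mu_r,\qquad (-1)^k\rho_k>0,
\end{equation}
and
\begin{equation}\label{eq:Deltamu}
\Delta(\mu_k)=\rho_k+\Pi(\mu_k)/\rho_k .
\end{equation}

\begin{lemma}\label{lem:coords}
The functions $L,\mu_k,\rho_k$, together with $C$ when $n$ is even, are global
analytic coordinates on $\cL$. They are subject only to $L>0$ and
\eqref{eq:murho}.
\end{lemma}

\begin{proof}
Such data determine $p$ through $p(0)=1$, $p(\mu_k)=e^{-L/2}\rho_k$ and, for even
$n$, the leading coefficient $(-1)^Km_1\cdots m_ne^{(C-L)/2}$. The prescribed
signs force a zero of $p$ in each of
$(0,\mu_1),\dots,(\mu_{r-1},\mu_r)$ and, for even $n$, one more to the right of
these intervals. Hence $q(0)\prod_k(1-z/\mu_k)/p(z)$ has the form required in
Theorem \ref{thm:CS}, for any $q(0)>0$. A translation by $s$ multiplies $q$ by
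$e^s$ and leaves $p$ unchanged. So the data determine exactly one point of $\cL$,
and it depends analytically on them.
\end{proof}

\begin{definition}
Let $\Delta$ be a real polynomial of degree $K$ and let $C\in\R$. The pair
$(\Delta,C)$ is \emph{admissible} if
\begin{enumerate}
\item $\Delta(0)>2$, and $(-1)^k\Delta(z_k)\ge2\sqrt{\Pi(z_k)}$ at some points
$0<z_1<\dots<z_r$;
\item for odd $n$, $C=0$; for even $n$, the leading coefficient of $\Delta$ is
$(-1)^K2m_1\cdots m_n\cosh(C/2)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gaps}
For an admissible pair, $R=\Delta^2-4\Pi$ has degree $2r+1$ if $C=0$ and degree
$2r+2$ otherwise. Its zeros satisfy
\[
0<E_1<E_2\le E_3<\dots<E_{2r}\le E_{2r+1}<E_{2r+2},
\]
where we put $E_{2r+2}=\infty$ if $C=0$. We have $R<0$ on the \emph{bands}
$(E_{2k-1},E_{2k})$, $1\le k\le r+1$. For $1\le k\le r$, the interval
$[E_{2k},E_{2k+1}]$ contains $z_k$, and $R\ge0$ and $(-1)^k\Delta>0$ on it.
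\end{lemma}

\begin{proof}
Put $z_0=0$ and $z_{r+1}=\infty$. Each interval $(z_{k-1},z_k)$,
$1\le k\le r+1$, contains a point $t_k$ with $R(t_k)<0$. For $k\le K$ take a zero
of $\Delta$, which changes sign there; this accounts for all zeros of $\Delta$.
For odd $n$ take $t_{r+1}$ large. Since $R(0)>0$ and $R(z_k)\ge0$, the polynomial
$R$ has a zero in $(0,t_1)$ and two zeros, counted with multiplicity, in each
$(t_k,t_{k+1})$. If $C=0$, then $\deg R\le2r+1$ and there are no others. If
$C\ne0$, then $R$ has degree $2r+2$ and positive leading coefficient, so its last
zero exceeds $t_{r+1}$.
\end{proof}

We call $G_k=[E_{2k},E_{2k+1}]$, $1\le k\le r$, the \emph{inner gaps}. We also
put $G_0=[0,E_1]$ and $G_\infty=[E_{2r+2},\infty)$; the latter is empty if $C=0$.
Let $O$ be the set of $k\in\{1,\dots,r\}$ for which $G_k$ is \emph{open}, that
is, not a single point. Let
\[
\Gamma_k=\{(z,\rho):z\in G_k,\ \rho^2-\Delta(z)\rho+\Pi(z)=0\},\qquad
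Y=2\rho-\Delta(z),
\]
so that $Y^2=R$. If $k\notin O$, then $\Gamma_k$ is a point. If $k\in O$, it is a
smooth circle on which $\dd z/Y$ is smooth and nowhere zero, and we orient it by
$(-1)^k\dd z/Y>0$.

Consider the real polynomials $f$ of degree less than $r$ that vanish on the
closed inner gaps. They form a space of dimension $\abs O$. If
$\oint_{\Gamma_k}f\,\dd z/Y=0$ for all $k\in O$, then $f$ has a zero in every
inner gap, so $f=0$. Hence this space has a basis $(f_i)_{i\in O}$ with
\[
\oint_{\Gamma_k}\frac{f_i\,\dd z}{Y}=2\pi\delta_{ik},\qquad i,k\in O .
\]

\begin{theorem}\label{thm:tori}
\begin{enumerate}
\item The values of $(\Delta,C)$ on $\cL$ are exactly the admissible pairs. The
coordinates $(\mu_k,\rho_k)$ identify each level set $\cT\subset\cL$ with
$\Gamma_1\times\dots\times\Gamma_r$.
\item The angles
\[
\theta_i=\sum_{k\in O}\int^{(\mu_k,\rho_k)}\frac{f_i\,\dd z}{Y},\qquad i\in O,
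\]
define a diffeomorphism $\cT\to(\R/2\pi\Z)^{O}$. Every solution of \eqref{eq:ode}
lying over $\cT$ exists in $\cM$ for all $t$ and satisfies
\[
\dot\theta_i=-\frac{f_i(0)}{\sinh(L/2)},\qquad x_j(t)=ct+\xi_j(\theta(t)),
\]
with a constant $c$ and smooth functions $\xi_j$ on the torus.
\item Where all inner gaps are open, the integrals
\[
I_k=\frac1\pi\int_{G_k}\arcosh\frac{\abs{\Delta(z)}}{2\sqrt{\Pi(z)}}\,\frac{\dd z}z
\]
are action variables: $\{\theta_i,I_k\}=\delta_{ik}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{eq:murho} and \eqref{eq:Deltamu}, every value is admissible with
$z_k=\mu_k$, and then $(\mu_k,\rho_k)\in\Gamma_k$ by Lemma \ref{lem:gaps}.
Conversely, take an admissible pair and a point on each $\Gamma_k$, and define
$L>0$ by $\Delta(0)=2\cosh(L/2)$. Lemma \ref{lem:coords} gives a unique point of
$\cL$ with these coordinates. Its trace polynomial agrees with $\Delta$ at
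$0,\mu_1,\dots,\mu_r$ and, for even $n$, has the same leading coefficient. So it
equals $\Delta$.

2. The matrix $(f_i(\mu_k))_{i,k\in O}$ is invertible, because a nonzero
polynomial of degree less than $r$ cannot vanish at all the $\mu_k$. Thus
$\theta$ is a covering map of tori. By the normalization of the $f_i$ it induces
an isomorphism of fundamental groups, so it is a diffeomorphism.

The $(1,2)$ entry of the identity in Lemma \ref{lem:lax} is
\begin{equation}\label{eq:betaflow}
\{\beta(z),\Delta(w)\}=\frac{2}{z-w}\big(w\beta(w)\alpha(z)-z\alpha(w)\beta(z)\big).
\end{equation}
Put $z=\mu_k$ and $Y_k=2\rho_k-\Delta(\mu_k)=2\alpha(\mu_k)$. We obtain
\[
\{\mu_k,\Delta(w)\}=wY_k\prod_{i\ne k}\frac{w-\mu_i}{\mu_k-\mu_i}.
\]
For a smooth function $f$ on $(0,\infty)$ vanishing on the closed inner gaps,
consider the closed form $\omega_f=\sum_{k\in O}f(\mu_k)\,\dd\mu_k/Y_k$ on $\cT$.
Let $\hat f$ be the polynomial of degree less than $r$ that interpolates $f$ at
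$\mu_1,\dots,\mu_r$. Lagrange's formula gives
\begin{equation}\label{eq:omega}
\omega_f\big(\{\,\cdot\,,\Delta(w)\}\big)=w\hat f(w),\qquad
\omega_f\big(\{\,\cdot\,,\cH\}\big)=-\frac{\hat f(0)}{\sinh(L/2)} .
\end{equation}
The first identity holds where $Y_k\neq0$ for all $k\in O$, and hence everywhere
by continuity. The second follows from it by \eqref{eq:HH1}, since
$H_1=-\Delta'(0)$. Taking $f=f_i$ gives $\dot\theta_i$. Solutions are global
because $\cT$ is compact.

Next put $z=0$ in \eqref{eq:betaflow}. Using $\alpha(0)=\sinh(L/2)$ and
$\{\log\beta(0),L\}=-2$, we get
\[
\frac{\dd}{\dd t}\log\beta(0)=\text{const}-2\sum_{k\in O}\mu_k^{-1}.
\]
For $f=z^{-1}\prod_{k\notin O}(1-z/\mu_k)$ we have
$\hat f=f-z^{-1}\prod_{k=1}^r(1-z/\mu_k)$, so $\hat f(0)=\sum_{k\in O}\mu_k^{-1}$.
The closed form $\omega_f$ is a constant combination of the $\dd\theta_i$ plus an
exact form. By \eqref{eq:omega}, $\log\beta(0)$ is therefore a linear function of
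$t$ plus a smooth function of $\theta(t)$. Since $x_j-\log\beta(0)$ depends only
on the spacings, the formula for $x_j(t)$ follows.

3. The integrand of $I_k$ vanishes at the ends of $G_k$, so a variation
$\delta\Delta$ changes $I_k$ by
$\frac1{2\pi}\oint_{\Gamma_k}\delta\Delta(z)\,\dd z/(zY)$. By \eqref{eq:omega},
$\{\theta_i,I_k\}=\frac1{2\pi}\oint_{\Gamma_k}f_i\,\dd z/Y=\delta_{ik}$.
\end{proof}

\section{Collision-free tori}

We now determine which tori consist of ordered configurations. For each $j$ put
\[
F_j(\ell)=\int_0^\ell\frac{\dd s}{\sqrt{m_j^2+m_{j+1}^2+2m_jm_{j+1}\cosh s}} .
\]
This function is odd and strictly increasing. For an interval
$G\subset[0,\infty)$ put
\[
\abs G_j=\int_{\{\lambda\ge0:\ \lambda^2\in G\}}
\frac{\dd\lambda}{\sqrt{(1+m_j^2\lambda^2)(1+m_{j+1}^2\lambda^2)}} .
\]

\begin{theorem}\label{thm:range}
On every level set $\cT$, and for every $j$, the range of $F_j(\ell_j)$ is
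exactly the interval $[\Lambda_j^-,\Lambda_j^+]$, where
\[
\Lambda_j^\pm=\abs{G_0}_j+(-1)^j\sgn(C)\,\abs{G_\infty}_j\pm\sum_{k=1}^r\abs{G_k}_j .
\]
\end{theorem}

The proof rests on a trace formula for $F_j(\ell_j)$, valid at every point of
$\cL$. The following special solutions will fix a constant of integration in it.

\begin{lemma}\label{lem:rigid}
Let $c>0$ and $\vartheta_j=\arsinh(m_j/\sqrt c)$. The configuration
$\ell_j=\vartheta_j+\vartheta_{j+1}$ moves rigidly with speed $c$. It has $C=0$,
and all its inner gaps are closed. Every period $L>0$ arises from exactly one $c$.
\end{lemma}

\begin{proof}
Let $u=\sqrt c\cosh(x-x_j-\vartheta_j)$ on $[x_j,x_{j+1}]$. This function is
periodic and continuous, and $u_x$ jumps by $-2m_j$ at $x_j$. So it equals
\eqref{eq:ansatz}, and $Q_j=c$ for all $j$. The spacings are thus stationary. If
$O$ were nonempty, this would contradict \eqref{eq:omega} with
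$f=\hat f=\prod_{k\notin O}(z-\mu_k)$. The claims on $C$ and on
$L=2\sum_{j=1}^n\vartheta_j$ are immediate.
\end{proof}

\subsection{An elliptic trace formula}

Shifting the labels by $j$ preserves $\Delta$ and multiplies $C$ by $(-1)^j$. It
therefore suffices to treat $j=n$. Write $a=m_n$, $b=m_1$, $\ell=\ell_n$, and
translate so that $x_1=\ell/2$. Then
\[
M=D(\ell/2)S_aNS_bD(\ell/2),\qquad
N=D(\ell_{n-1})S_{m_{n-1}}\cdots S_{m_2}D(\ell_1),
\]
with $N=D(\ell_1)$ if $n=2$. Put
\begin{gather*}
A=ae^{-\ell/2}+be^{\ell/2},\qquad B=ae^{\ell/2}+be^{-\ell/2},\qquad
\kappa=\sqrt{AB}=1/F_n'(\ell),\\
y^2=(1+a^2\lambda^2)(1+b^2\lambda^2),\qquad
Z=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad \eta(\lambda)=\kappa^{-1}\tr(ZN).
\end{gather*}
The polynomial $\eta$ is odd and has degree at most $n-2$, hence at most $2r-1$.

\begin{lemma}\label{lem:eta}
$\{\ell,\Delta(z)\}=\kappa\lambda\,\eta(\lambda)$.
\end{lemma}

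\begin{proof}
Let $P=S_bD(\ell)S_a$ and $\sigma=\diag(1,-1)$. Then $\Delta=\tr(NP)$,
$P_{12}=\lambda A$ and $P_{21}=-\lambda B$. By \eqref{eq:xDelta} and
$\alpha_j=\partial\Delta/\partial\ell_j$,
\[
\{\ell,\Delta\}=\alpha_{n-1}-\alpha_1
=\tfrac12\tr\big(N[\sigma,P]\big)=\lambda\tr(NZ).\qedhere
\]
\end{proof}

Replacing $N$ by $Z$ in the expression for $M$ produces the traceless matrix
\[
X=D(\ell/2)S_aZS_bD(\ell/2)=
\begin{pmatrix}(a^2-b^2)\lambda&A+abB\lambda^2\\
B+abA\lambda^2&-(a^2-b^2)\lambda\end{pmatrix}.
\]
Its determinant is $-\kappa^2y^2$, so $X=\kappa^2y^2X^{-1}$. Hence
\begin{equation}\label{eq:trXM}
\tr(XM)=\kappa^2y^2\tr(Z^{-1}N)=\kappa y^2\eta .
\end{equation}
For a $2\times2$ matrix $U$ let $\phi_U(v)=U_{21}v^2+(U_{22}-U_{11})v-U_{12}$.
This quadratic vanishes exactly when $(v,1)^T$ is an eigenvector of $U$. The
discriminants of $\phi_M$ and $\phi_X$ are $R$ and $4\kappa^2y^2$. Define
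\[
v(\lambda,y)=\frac{X_{11}+\kappa y}{X_{21}},\qquad
\Phi(\lambda,y)=\phi_M\big(v(\lambda,y)\big)=-\lambda\gamma v^2+2\alpha v-\lambda\beta .
\]
The roots of $\phi_X$ are $v(\lambda,\pm y)$. The formula for the resultant of two
quadratics, followed by \eqref{eq:trXM}, gives
\begin{equation}\label{eq:resultant}
X_{21}^2\,\Phi(\lambda,y)\Phi(\lambda,-y)=(\tr XM)^2-\kappa^2y^2R
=-\kappa^2y^2\,(R-y^2\eta^2).
\end{equation}
Both $v$ and $\Phi$ change sign under $(\lambda,y)\mapsto(-\lambda,-y)$.

For real $\lambda$ we take $y>0$ and write $v(\lambda)$ and $\Phi(\lambda)$. These
functions are real analytic, and $v>0$ because $X_{12},X_{21}>0$. Equation
\eqref{eq:resultant} becomes
\begin{equation}\label{eq:factor}
\Phi(\lambda)\Phi(-\lambda)=\Big(\frac{\kappa y}{X_{21}}\Big)^2
\big(R(\lambda^2)-y^2\eta(\lambda)^2\big).
\end{equation}

\begin{lemma}\label{lem:zeros}
The real zeros of $\Phi$ are simple. They are
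\[
\nu_0,\qquad \nu_k\ \text{and}\ -\nu_k'\quad(1\le k\le r),\qquad
\text{and, if } C\ne0,\quad -\sgn(C)\,\nu_\infty,
\]
where all the $\nu$'s are positive, $\nu_0^2\in G_0$,
$\nu_k^2,\nu_k'^{\,2}\in G_k$ and $\nu_\infty^2\in G_\infty$.
\end{lemma}

\begin{proof}
If $\lambda^2$ lies in the $k$th band, then $\phi_M$ has negative discriminant. So
$\Phi(\lambda)$ has the sign of $\phi_M(0)=-\lambda\beta$. That sign is
$(-1)^k\sgn\lambda$, because $\beta(0)>0$ and $\beta$ has one simple zero in each
inner gap. Also $\Phi(0)=2v(0)\sinh(L/2)>0$. These sign changes give $\nu_0$,
$\nu_k$ and $-\nu_k'$. If $C\neq0$, then
\[
\Phi(\lambda)\sim2(\kappa/A)\,m_1\cdots m_n\sinh(C/2)\,(-z)^K
\qquad(\lambda\to\pm\infty).
\]
Comparison with the sign on the last band gives the remaining zero.

We have found $\deg R$ distinct real zeros. The last factor in \eqref{eq:factor}
is a polynomial in $\lambda$ of degree at most $2\deg R$, and it is nonzero at
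$\lambda=0$. So there are no further real zeros, and none is multiple.
\end{proof}

\begin{lemma}[Trace formula]\label{lem:trace}
At every point of $\cL$,
\begin{equation}\label{eq:trace}
F_n(\ell)=\int_0^{\nu_0}\frac{\dd\lambda}y
+\sum_{k=1}^r\int_{\nu_k'}^{\nu_k}\frac{\dd\lambda}y
+\sgn(C)\int_{\nu_\infty}^\infty\frac{\dd\lambda}y ,
\end{equation}
where the last term is absent if $C=0$.
\end{lemma}

\begin{proof}
Being simple, the zeros of $\Phi$ depend analytically on the spacings and the
masses. The only exception is $\nu_\infty\ge\sqrt{E_{2r+2}}$, which tends to
infinity as one approaches a point with $C=0$. Hence both sides of
\eqref{eq:trace} are continuous in the spacings and the masses. We may thus assume
$a\ne b$. For even $n$ we also assume at first that $C\neq0$, so that $\Phi$ has
$n$ real zeros for either parity.

Regard $\Phi(\lambda,y)$ as a meromorphic function on the compact elliptic curve
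$y^2=(1+a^2\lambda^2)(1+b^2\lambda^2)$, which does not depend on the spacings. At a
zero of $X_{21}$ we have $\kappa^2y^2=X_{11}^2\neq0$. So the only poles of $v$ are
the two simple poles $\pm(\lambda_*,y_*)$, where
\[
\lambda_*^2=-\frac{B}{abA},\qquad y_*=\frac{(a^2-b^2)\lambda_*}{\kappa}.
\]
The function $\Phi$ has poles of order at most $2$ at these points, and of order
at most $n$ at each of the two points over $\lambda=\infty$. That makes at most
$2n+4$ poles.

We also know $2n+4$ distinct zeros. They are the $n$ real zeros with $y>0$, their
images under $(\lambda,y)\mapsto(-\lambda,-y)$, and the four points with $y=0$,
where $X_{21}\ne0$ and $\Phi$ vanishes by \eqref{eq:resultant}. So we know the
whole divisor of $\Phi$.

By Abel's theorem, the sum of the integrals of $\dd\lambda/y$ over this divisor
is a period, and hence is locally constant on $\cL$. The map
$(\lambda,y)\mapsto(-\lambda,-y)$ preserves $\dd\lambda/y$, and the points with
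$y=0$ or $\lambda=\infty$ do not move. Differentiating on $\cL$, we get
\[
2\sum_{\nu\in\R:\ \Phi(\nu)=0}\frac{\dd\nu}{y(\nu)}=4\,\frac{\dd\lambda_*}{y_*}
=\frac{2\kappa}{a^2-b^2}\,\dd\log\frac BA=\frac{2\,\dd\ell}\kappa .
\]
The last step uses $A\,\partial_\ell B-B\,\partial_\ell A=a^2-b^2$. Thus the two
sides of \eqref{eq:trace} have the same differential. By continuity they differ
by a single constant on all of $\cL$.

To find the constant, let $c\to\infty$ in Lemma \ref{lem:rigid}. All spacings tend
to $0$, so the left side tends to $0$. The right side reduces to its first term,
with $\nu_0^2\le E_1$. When all spacings are zero, $M$ is a multiple of a rotation
and $R=-4\Pi\sin^2\big(\sum_j\arctan m_j\lambda\big)$. This is negative for all
small $z>0$, so $E_1\to0$ as $c\to\infty$. The constant is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The flows of the $H_k$ preserve the compact set $\cT$. At a point where $\ell$ is
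extremal on $\cT$ we therefore have $\{\ell,\Delta\}\equiv0$, that is,
$\eta\equiv0$ by Lemma \ref{lem:eta}. Whenever $\eta\equiv0$, \eqref{eq:factor} and
Lemma \ref{lem:zeros} give
\[
\nu_0^2=E_1,\qquad \{\nu_k^2,\nu_k'^{\,2}\}=\{E_{2k},E_{2k+1}\},\qquad
\nu_\infty^2=E_{2r+2}\ \text{ if } C\neq0 .
\]
The trace formula then reads
\begin{equation}\label{eq:critical}
F_n(\ell)=\abs{G_0}_n+\sgn(C)\abs{G_\infty}_n+\sum_{k=1}^r\varepsilon_k\abs{G_k}_n,
\end{equation}
with $\varepsilon_k=1$ if $\nu_k^2=E_{2k+1}$ and $\varepsilon_k=-1$ otherwise. So
the range is contained in $[\Lambda_n^-,\Lambda_n^+]$. As $\cT$ is connected, it
remains to show that both ends are attained.

Since $\Phi(\nu_k)=0$, the vector $(v(\nu_k),1)^T$ is an eigenvector of
$M(\nu_k)$, with some real eigenvalue $\tilde\rho_k$. This defines a continuous map
\[
\Psi:\cT\to\prod_{k\in O}\Gamma_k,\qquad \Psi_k=(\nu_k^2,\tilde\rho_k).
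\]
We claim that $\Psi_k\neq(\mu_k,\rho_k)$ at every point of $\cT$. Otherwise
$(v(\nu_k),1)^T$ and $(0,1)^T$ would be eigenvectors of $M(\nu_k)$ with the same
eigenvalue. They are independent because $v>0$, so $M(\nu_k)$ would be scalar. Then
$\alpha,\beta,\gamma$ would all vanish at $\mu_k$, and by \eqref{eq:R} $R$ would
have a multiple zero in $G_k$. This is impossible for $k\in O$.

Two maps into a circle that agree nowhere are homotopic. So $\Psi$ is homotopic to
the diffeomorphism of Theorem \ref{thm:tori}(1). It has nonzero degree and is
therefore onto. Choose a point of $\cT$ with $\nu_k^2=E_{2k+1}$ for all $k\in O$;
for closed gaps this equality is automatic. By \eqref{eq:factor},
$\eta(\nu_k)=0$ for $k=1,\dots,r$. An odd polynomial of degree at most $2r-1$ with
$r$ positive zeros vanishes identically. Thus \eqref{eq:critical} holds with all
$\varepsilon_k=1$, and $\Lambda_n^+$ is attained. The choice $\nu_k^2=E_{2k}$ gives
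$\Lambda_n^-$ in the same way.
\end{proof}

\subsection{The collision criterion}

To pass from tori to individual solutions we need to know that most orbits are
dense in their tori. Null sets refer to Lebesgue measure, with the masses fixed.

By the proof of Lemma \ref{lem:gaps}, an admissible $\Delta$ can be written as
\[
\Delta=\tau\Delta_0,\qquad \Delta_0=\prod_{k=1}^K(1-z/t_k),\qquad 0<t_1<\dots<t_K .
\]
Put $t_{K+1}=\infty$. Such a polynomial belongs to an admissible pair exactly when
\[
\tau>2,\qquad \tau\max_{(t_k,t_{k+1})}\frac{\abs{\Delta_0}}{\sqrt\Pi}\ge2
\quad(1\le k\le r),
\]
and, for even $n$, $\tau\ge2m_1\cdots m_nt_1\cdots t_K$. All these inequalities are
strict exactly when all inner gaps are open and, for even $n$, $C\neq0$. The
strict inequalities define a connected open set
$\mathcal B=\{\tau>\tau_0(t_1,\dots,t_K)\}$, with $\tau_0$ continuous. The other
admissible values lie on the graph of $\tau_0$. By Theorem \ref{thm:liouville},
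the map from $\cL$ to $(\tau,t_1,\dots,t_K)$ is a submersion almost everywhere, so
preimages of null sets are null.

\begin{lemma}\label{lem:nonres}
At almost every point of $\cL$ all inner gaps are open and $f_1(0),\dots,f_r(0)$
are rationally independent.
\end{lemma}

\begin{proof}
Let $(d_1,\dots,d_r)\in\Z^r\setminus\{0\}$. The function $\sum_id_if_i(0)$ is
analytic on $\mathcal B$, so it suffices to show that it is not identically zero.

Fix the $t_k$ and let $\tau\to\infty$. Then $E_{2k-1}$ and $E_{2k}$ lie on opposite
sides of $t_k$, at distances of exact order $1/\tau$. For odd $n$, the product of
the zeros of $R$ shows that $E_n$ has exact order $\tau^2$. Let $f$ be a fixed
polynomial of degree less than $r$, and write
$f/\Delta_0=\sum_{k=1}^Kc_k/(z-t_k)$. For even $n$ the degree condition means
$\sum c_k=0$. For odd $n$ we put $c_{K+1}=-2\sum_{k=1}^Kc_k$. Then
\begin{equation}\label{eq:periods}
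\frac{(-1)^k\tau}{\log\tau}\int_{G_k}\frac{f\,\dd z}{\sqrt R}
\longrightarrow c_k-c_{k+1},\qquad 1\le k\le r .
\end{equation}
To see this, use $R=(\tau^2-4)\prod_i(1-z/E_i)$. Compact sets that avoid the $t_k$
contribute nothing in the limit. For small fixed $\epsilon>0$,
\[
\int_{E_{2k}}^{t_k+\epsilon}\frac{\dd z}{\sqrt{(z-E_{2k-1})(z-E_{2k})}}=\log\tau+O(1),
\]
so the left end of $G_k$ contributes $c_k$. Likewise the right end contributes
$-c_{k+1}$ if $k<K$. For odd $n$ and $k=K$, the large values of $z$ contribute
$2\sum_{i\le K}c_i$, because
$\int_1^{E_n}z^{-1}(1-z/E_n)^{-1/2}\dd z=2\log\tau+O(1)$.

The linear map $f\mapsto(c_k-c_{k+1})_{k=1}^r$ is injective for both parities, and
hence invertible. The polynomial $\sum_id_if_i$ is characterized by
$(-1)^k\int_{G_k}f\,\dd z/\sqrt R=\pi d_k$. So \eqref{eq:periods} shows that
$\frac{\log\tau}{\pi\tau}\sum_id_if_i$ converges to the polynomial with
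$c_k-c_{k+1}=d_k$. These $c_1,\dots,c_K$ are not all zero and do not depend on the
$t_k$. The value of the limit at $z=0$ is $-\sum_{k\le K}c_k/t_k$, which is nonzero
for suitable $t_k$.
\end{proof}

\begin{theorem}\label{thm:collision}
Consider the condition
\begin{equation}\label{eq:criterion}
\sum_{k=1}^r\abs{G_k}_j<\abs{G_0}_j+(-1)^j\sgn(C)\,\abs{G_\infty}_j,
\qquad j=1,\dots,n .
\end{equation}
\begin{enumerate}
\item All spacings are positive throughout $\cT$ if and only if
\eqref{eq:criterion} holds. In that case every point of $\cT$ gives a conservative
peakon solution of \eqref{eq:mCH} for all $t\in\R$, which is quasi-periodic in a
uniformly moving frame.
\item For all positive masses and every $L>0$, condition \eqref{eq:criterion} holds
on a nonempty open set of configurations of period $L$.
\item For all initial data in $\cM_+$ outside a null set, failure of
\eqref{eq:criterion} implies a collision in finite time, both forward and backward.
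For $n\le4$ there are no exceptional data.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{eq:criterion} says that all $\Lambda_j^->0$. So part 1 follows from
Theorems \ref{thm:range} and \ref{thm:tori}. The $\Lambda_j^-$ are continuous on
$\cL$, and at the configurations of Lemma \ref{lem:rigid} they equal
$\abs{G_0}_j>0$. This gives part 2.

For each possible sign of $C$, the function $\Lambda_j^-$ is analytic on
$\mathcal B$. It is not identically zero, since it is positive at all points of
$\cL$ near a rigid configuration. Hence $\Lambda_j^-\neq0$ almost everywhere. For
almost all data violating \eqref{eq:criterion}, some $\ell_j$ is thus negative on a
nonempty open subset of $\cT$. By Lemma \ref{lem:nonres} and Kronecker's theorem we
may also assume that both half-orbits are dense in $\cT$. Each of them then leaves
$\cM_+$ in finite time. If $n\le4$, then $r\le1$, and $\cT$ is a point or a single
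periodic orbit. So every solution attains the minimum of $\ell_j$ over $\cT$ in
both time directions.
\end{proof}

\begin{example}
Take three peakons of unit mass and put $\psi_i=\arctan\sqrt{E_i}$. Here
$F_j(\ell)=\arctan\sinh(\ell/2)$. Along a trajectory of \eqref{eq:ode}, each
spacing oscillates between the two values
\[
2\arsinh\tan\big(\psi_1\pm(\psi_3-\psi_2)\big).
\]
The peakons avoid collision exactly when $\psi_3<\psi_1+\psi_2$.
\end{example}

\begin{remark}[Two components]
The two-component system of \cite{CS19} has positive masses $m_j,\tilde m_j$. Its
periodic peakon equations are \eqref{eq:ode} with $g_j=\tilde m_je^{-x_j}$. The
shift $x_j\mapsto x_j+\frac12\log(m_j/\tilde m_j)$ turns them into our system on
$\cM$, with masses $\sqrt{m_j\tilde m_j}$. Theorems \ref{thm:liouville},
\ref{thm:tori} and \ref{thm:range} were proved on all of $\cM$, so they apply to
the shifted variables. A torus is free of collisions exactly when
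$\Lambda_j^->F_j\big(\frac12\log\frac{m_{j+1}\tilde m_j}{\tilde m_{j+1}m_j}\big)$
for all $j$.
\end{remark}

\section{Concluding Remarks}

The integrability theorem of \cite{CS17} is the limit $L\to\infty$ of a statement
about periodic peakons. In the periodic setting we have established the following.
\begin{enumerate}
\item Once the period is included among the coordinates, conservative peakons with
any nonzero masses form a Liouville integrable Hamiltonian system.
\item For positive masses, all level sets are tori modulo translations, with
explicit angles and frequencies, and explicit actions on the regular ones.
\item The exact range of each spacing on each torus is determined by the spectral
gaps. This settles the occurrence of collisions for every torus and for almost
every solution.
\end{enumerate}
Two questions are left open. For $n\ge5$, a torus that violates
\eqref{eq:criterion} might still carry individual orbits that miss the collision
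set, for instance when it is resonant, and we have not classified these. For masses
of both signs Theorem \ref{thm:liouville} holds, but Theorem \ref{thm:CS} does not
apply, and the level sets remain to be described.

\begin{thebibliography}{99}

\bibitem{AK} S.~C. Anco and D.~Kraus, Hamiltonian structure of peakons as weak
solutions for the modified Camassa--Holm equation, arXiv:1708.02520.

\bibitem{BSS} R.~Beals, D.~H. Sattinger and J.~Szmigielski, Periodic peakons and
Calogero--Fran\c{c}oise flows, \emph{J. Inst. Math. Jussieu} 4 (2005), 1--27.

\bibitem{BT} M.~Bertola and A.~Tovbis, Maximum amplitudes of finite-gap solutions
for the focusing nonlinear Schr\"odinger equation, arXiv:1601.00875.

\bibitem{CH} R.~Camassa and D.~D. Holm, An integrable shallow water equation with
peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CS16} X.-K. Chang and J.~Szmigielski, Lax integrability of the modified
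Camassa--Holm equation and the concept of peakons, arXiv:1610.06537.

\bibitem{CS17} X.-K. Chang and J.~Szmigielski, Liouville integrability of
conservative peakons for a modified CH equation, \emph{J. Nonlinear Math. Phys.} 24
(2017), 584--595; arXiv:1707.04989.

\bibitem{CS18} X.-K. Chang and J.~Szmigielski, Lax integrability and the peakon
problem for the modified Camassa--Holm equation, \emph{Comm. Math. Phys.} 358
(2018), 295--341; arXiv:1705.06451.

\bibitem{CS19} X.-K. Chang and J.~Szmigielski, Vibrations of an elastic bar,
isospectral deformations, and modified Camassa--Holm equations, arXiv:1905.11400.

\bibitem{DMN} B.~A. Dubrovin, V.~B. Matveev and S.~P. Novikov, Non-linear equations
of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties,
\emph{Russian Math. Surveys} 31 (1976), 59--146.

\bibitem{EK} J.~Eckhardt and A.~Kostenko, The inverse spectral problem for periodic
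conservative multi-peakon solutions of the Camassa--Holm equation,
arXiv:1801.04612.

\bibitem{FM} H.~Flaschka and D.~W. McLaughlin, Canonically conjugate variables for
the Korteweg--de Vries equation and the Toda lattice with periodic boundary
conditions, \emph{Progr. Theoret. Phys.} 55 (1976), 438--456.

\bibitem{Fokas} A.~S. Fokas, The Korteweg--de Vries equation and beyond,
\emph{Acta Appl. Math.} 39 (1995), 295--305.

\bibitem{Fuchssteiner} B.~Fuchssteiner, Some tricks from the symmetry-toolbox for
nonlinear equations: generalizations of the Camassa--Holm equation,
\emph{Physica D} 95 (1996), 229--243.

\bibitem{Gao} Y.~Gao, On conservative sticky peakons to the modified Camassa--Holm
equation, arXiv:2211.03245.

\bibitem{GLOQ} G.~Gui, Y.~Liu, P.~J. Olver and C.~Qu, Wave-breaking and peakons for
a modified Camassa--Holm equation, \emph{Comm. Math. Phys.} 319 (2013), 731--759.

\bibitem{vM} P.~van Moerbeke, The spectrum of Jacobi matrices,
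\emph{Invent. Math.} 37 (1976), 45--81.

\bibitem{OR} P.~J. Olver and P.~Rosenau, Tri-Hamiltonian duality between solitons
and solitary-wave solutions having compact support, \emph{Phys. Rev. E} 53 (1996),
1900--1906.

\bibitem{Qiao} Z.~Qiao, A new integrable equation with cuspons and
W/M-shape-peaks solitons, \emph{J. Math. Phys.} 47 (2006), 112701.

\bibitem{Wright} O.~C. Wright, Sharp upper bound for amplitudes of finite-gap
solutions of the modified Korteweg--de Vries equation, arXiv:2607.01348.

\end{thebibliography}
\end{document}
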